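\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\lrr}{\stackrel{r}{\leftrightarrow}}
\newcommand{\off}{\text{ off }}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[Iterated logarithm laws on the IIC]{Laws of the iterated logarithm hold on the incipient infinite cluster in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact almost sure corrections to the Alexander--Orbach exponents for random walk on the incipient infinite cluster, for $d\ge 11$ and for sufficiently spread-out lattices with $d>6$. The return probability oscillates between the orders $n^{-2/3}(\log\log n)^{-1}$ and $n^{-2/3}(\log\log n)^{1/3}$. We also find both envelopes of the range, of the exit time from a ball and its mean, and of the volume of a ball. Each of the ten resulting limits is a positive, finite, deterministic constant.
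\end{abstract}
\maketitle

\section{Introduction}

Let $(X_n)$ be simple random walk, started at $0$, on the incipient infinite cluster (IIC) of critical percolation on $\Z^d$. Let $W_n=\{X_0,\dots,X_n\}$ be its range, $\tau_r$ the first time it is at graph distance $r$ from $0$, and
\[
q_n=\PP_0(X_{2n}=0)/\deg(0).
\]
Here $\PP_x$ and $\EE_x$ refer to the walk alone. Kozma and Nachmias \cite[Theorem 1.1]{KN} proved the Alexander--Orbach conjecture \cite{AO} in high dimensions: almost surely,
\[
q_n=n^{-2/3+o(1)},\qquad \EE_0\tau_r=r^{3+o(1)},\qquad |W_n|=n^{2/3+o(1)}.
\]
We find the exact size of all three error terms, in both directions. Write $B(0,r)$ for the ball in the graph metric of the cluster, and $\ell(t)=\log\log t$.

\begin{theorem}\label{main}
Consider the nearest-neighbor lattice with $d\ge11$, a sufficiently spread-out lattice with $d>6$, or more generally any lattice as in \S\ref{perc}. For each row of the table
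\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
Y&\underline Y&\overline Y\\ \hline
q_n& n^{-2/3}\ell(n)^{-1}& n^{-2/3}\ell(n)^{1/3}\\
\EE_0\tau_r& r^3\ell(r)^{-1}& r^3\ell(r)\\
|W_n|& n^{2/3}\ell(n)^{-1}& n^{2/3}\ell(n)^{1/3}\\
\tau_r& r^3\ell(r)^{-2}& r^3\ell(r)^{2}\\
|B(0,r)|& r^2\ell(r)^{-1}& r^2\ell(r)
\end{array}
\]
there are constants $a_Y,b_Y\in(0,\infty)$, depending only on the lattice, such that for almost every IIC and almost every walk on it,
\[
\liminf Y/\underline Y=a_Y,\qquad \limsup Y/\overline Y=b_Y .
\]
\end{theorem}

Inverting the fourth row shows that the largest graph distance from $0$ reached by time $n$ has the exact envelopes $n^{1/3}\ell(n)^{\pm2/3}$. We do not compute the values of the constants.

\subsection{Fluctuations}
The proof in \cite{KN} uses a criterion of Barlow, J\'arai, Kumagai and Slade \cite{BJKS}, which controls $q_n$ and $\EE_0\tau_r$ up to powers of the logarithm. It is remarked in \cite{KN}, without proof, that $\log\log$ fluctuations are present.

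On the IIC of a regular tree, Barlow and Kumagai \cite{BK} bounded the fluctuations of the heat kernel by powers of $\log\log n$, and found downward fluctuations of order at least $(\log\log n)^{1/6}$. Related results are due to Croydon \cite{Cr} for the continuum random tree, and to Barlow, Croydon and Kumagai \cite{BCK} and Shiraishi and Watanabe \cite{SW} for uniform spanning trees. These works do not identify the exact powers for the heat kernel, and \cite{SW} notes that the power was unknown even for critical Galton--Watson trees. The last row of our table agrees with the Hausdorff and packing gauges of the continuum random tree, found by Duquesne and Le Gall \cite{DL} and Duquesne \cite{Du}. Recently Fan, Huang and Kumagai \cite{FHK} gave general conditions under which heat kernels and exit times fluctuate, and posed the problem of verifying them on the IIC for $d\ge11$. We obtain the fluctuations directly.

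In another direction, Blanc-Renaudie and Hutchcroft \cite{BH} have found the scaling limit of large critical clusters in high dimensions, and Cabezas, Croydon and Fribergh \cite{CCF} that of the walk on them. These are limits in distribution. Theorem \ref{main} is governed by events whose probability tends to zero with the scale, and its proof does not use them.

\subsection{Percolation}\label{perc}
The lattice is $\Z^d$, $d>6$, with either nearest-neighbor edges or all edges $\{x,y\}$ with $0<\|x-y\|_\infty\le L_*$. Let $\bP$ be critical bond percolation and $\cC$ the cluster of $0$. Our only assumption is
\begin{equation}\label{tpt}
\phi(x):=\bP(0\lr x)\approx(1+|x|)^{2-d},
\end{equation}
where $\approx$ means equality up to constant factors. This is the assumption of \cite{KN}. It holds for the lattices named in Theorem \ref{main} by \cite{HHS,Ha,FH}.

The IIC measure $\bQ$ is the weak limit of $\bP(\,\cdot\mid0\lr x)$ as $x\to\infty$; see \cite{HJ}. Chatterjee, Chinmay, Hanson and Sosoe \cite[Theorem 1.1]{CCHS1} proved a stronger form of this convergence under \eqref{tpt}. Let $\Lambda_k=[-k,k]^d$. For every cylinder event $F$,
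\begin{equation}\label{robust}
\lim_{k\to\infty}\ \sup_{u,D}\big|\bP(F\mid 0\lr u\off D)-\bQ(F)\big|=0.
\end{equation}
The supremum is over vertices $u$ and vertex sets $D$ outside $\Lambda_k$ for which the conditioning is possible, and ``off $D$'' means without using vertices of $D$. The uniformity in \eqref{robust} is needed only to show that $a_Y,b_Y$ are deterministic.

We list the other known estimates that we use. Distances $\dist$ and balls $B(x,r)$ are taken in the open subgraph, and $B(W,r)=\bigcup_{x\in W}B(x,r)$. By \cite[Theorems 1.2, 1.3 and \S3.3]{KN},
\begin{equation}\label{ball}
\bE|B(0,r)|\approx r,\qquad \bE|B(0,r)|^2\le Cr^3 .
\end{equation}
Let $D$ be the cluster of a vertex $v$ in $p_c$-percolation on any subgraph of the lattice, and $\rad D$ its radius seen from $v$. By \cite{BA}, and by \cite[Theorem 1.2(ii)]{KN} together with the main claim in its proof,
\begin{equation}\label{tails}
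\begin{gathered}
\bP(|D|\ge n)\le Cn^{-1/2},\qquad \bP(\rad D\ge r)\le C/r,\\
\bP(\rad D\ge r,\ |D|\le\eps r^2)\le C\eps/r .
\end{gathered}
\end{equation}
By \cite[Lemmas 2.2, 2.3 and 2.5]{KN},
\begin{gather}
\bE_{\bQ}|B(0,r)|\le Cr^2,\qquad \bQ(|B(0,r)|\le\eps r^2)\le C\eps,\label{iicvol}\\
\bQ(E)\le C\sqrt{r\,\bP(E)}\quad\text{if $E$ is determined by }B(0,r).\label{transfer}
\end{gather}
Finally, \emph{$\eps$-thinning} means closing each open edge independently with probability $\eps$. The resulting measure $\bP^\eps$ is percolation at $(1-\eps)p_c$. It is also $p_c$-percolation on a random subgraph, so it satisfies \eqref{tails}. The susceptibility bound and the tree-graph inequalities of Aizenman and Newman \cite{AN} give
\begin{equation}\label{sub}
\bE^\eps|\cC|^k\le C^k\,k!\,\eps^{1-2k},\qquad k\ge1 .
\end{equation}

\subsection{Typical and exceptional geometry}\label{geom}
Theorem \ref{main} follows from three statements about the cluster. For a finite set $A$, let $g_A(x,y)$ be the expected number of visits to $y$ by the walk from $x$ before it leaves $A$, divided by $\deg(y)$. Given a small constant $\delta$, call $x$ \emph{$s$-slow} if
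\[
g_{B(x,s-1)}(x,y)\ge\delta s\quad\text{for at least $\delta s^2$ vertices $y$}.
\]
An \emph{$s$-net} of a set $W$ is a maximal subset $N$ whose points are at distance more than $3s$ from each other. Thus $W\subset B(N,3s)$. If $W$ is connected and contains $0$, then joining the points of $N$ that are within $6s+1$ of each other gives a connected graph. Hence there is an open tree $S\subset B(W,7s)$ that contains $N$ and $0$ and has at most $7s|N|$ edges. We call $S$ a \emph{skeleton}. A \emph{bridge} of a connected graph is an edge whose removal disconnects it.

\begin{theorem}\label{typ}
There are $\beta,\delta,C>0$ such that $\bQ$-a.s.\ the following hold whenever $s$ is a sufficiently large power of two. Put $R=s\lceil\log s\rceil$, let $W$ be any connected set with $0\in W\subset B(0,R)$, and let $N$ be any $s$-net of $W$.
\begin{enumerate}
\item[(i)] Any $x,y\in B(0,R)$ with $\dist(x,y)\ge s^{0.95}$ are separated by at least $\beta\dist(x,y)$ bridges of the graph $B(0,2R)$.
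\item[(ii)] $|B(W,2s)|\le Cs^2(|N|+\ell(s))$.
\item[(iii)] If $|N|\ge\ell(s)$, then at least a quarter of the points of $N$ are $s$-slow.
\end{enumerate}
\end{theorem}

The second statement says that two exceptional shapes keep appearing. A \emph{plan} is a finite rooted tree $\mathsf T$ with a marked leaf and a scale $s_a$ for each $a\in\mathsf T$. For powers of two $m\ge4$ and $s\ge m^2$ we use two plans.
\begin{itemize}
\item The \emph{chain} is a path of $m$ vertices, rooted at one end and marked at the other. All scales equal $s$.
\item The \emph{bush} is the complete binary tree with $m$ leaves, one of them marked. A vertex $i$ generations above the leaves has scale $4^{-i}s$.
\end{itemize}
Given a small constant $\kappa$, the IIC \emph{realizes the plan beyond radius $\rho$} if it has bridges $e_a$ ($a\in\mathsf T$) and $e_\infty$ with the following properties.
\begin{itemize}
\item Removing them leaves a finite piece $D_*$, finite pieces $D_a$ ($a\in\mathsf T$), and one infinite piece. The edge $e_a$ joins a vertex $v_a\in D_a$ to the piece of the parent of $a$, or to $D_*$ if $a$ is the root. The edge $e_\infty$ joins the piece of the marked leaf to the infinite piece.
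\item $B(0,\rho)\subset D_*\subset B(0,s/m)$ and $|D_*|\le s^2$.
\item $\kappa s_a^2\le|D_a|\le s_a^2/\kappa$ and $D_a\subset B(v_a,s_a/\kappa)$. The removed edges other than $e_a$ meet $D_a$ only at distance at least $\kappa s_a$ from $v_a$.
\end{itemize}

\begin{theorem}\label{rare}
There is $\kappa>0$ such that the following holds for either plan and all small $\gamma>0$. Let $s_j=2^{j^2}$, $\rho_j=js_{j-1}$, and let $m_j$ be the largest power of two not exceeding $\gamma\log j$. For large $j$, let $\cR_j$ be the event that the plan with parameters $m_j,s_j$ is realized beyond radius $\rho_j$. Then
\[
\sum_j j^{-1/2}\mathbf 1_{\cR_j}=\infty\qquad\bQ\text{-a.s.}
\]
\end{theorem}

Call an edge of the IIC \emph{pivotal} if its removal leaves $0$ in a finite component. Its \emph{future} is the other component, rooted at the endpoint of the edge. By Theorem \ref{rare} there are infinitely many pivotal edges.

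\begin{theorem}\label{zo}
Let $f$ be a measurable $[0,\infty]$-valued function of rooted graphs. If $\bQ$-a.s.\ $f$ takes the same value $Z$ on the futures of all pivotal edges, then $Z$ is a.s.\ constant.
\end{theorem}

\subsection{About the proof}
Volume and resistance estimates for a single ball lose powers of $\ell$, because they allow all the bad things to happen together. We instead cover the relevant part of the cluster by about $\ell$ smaller balls. Theorem \ref{typ} says that a fixed proportion of them are typical. It holds for all connected sets at once, so we may apply it to the trace of the walk and to the level sets of the Green function.

To prove it, we thin the configuration until it is subcritical at scale $s$, and count the ways of cutting the thinned cluster at bridges. An atypical net produces more cuts than a first moment bound allows. Comparison of nearby values of $p$ is a known way to study the intrinsic metric; see Sapozhnikov \cite{Sa} and Hutchcroft \cite{Hu}. The asymptotic proportionality of distance and number of bridges is proved in \cite{CCHS2,BH}. We need only a one-sided comparison, but with a summable error probability.

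For Theorem \ref{rare} we reverse the cutting and glue finite clusters together, losing a constant factor at each step. The use of the triangle diagram to keep clusters apart goes back to \cite{AN}; compare \cite[Lemma 3.2]{KN}. Producing fluctuations from exceptional shapes at sparse scales is also the strategy of \cite{BK,BCK,SW,FHK}.

\subsection{Organization and notation}
In \S\ref{derive} we deduce Theorem \ref{main} from Theorems \ref{typ}--\ref{zo}, which are proved in \S\ref{proofs}. Positive constants $c,C$ may change from line to line, and a subscript indicates dependence on a further parameter. The degree of the lattice is $\Delta$, and $\cE(f)=\sum_e|\nabla f(e)|^2$ is the Dirichlet energy on the cluster. We use the Harris and van den Berg--Kesten (BK) inequalities freely, and omit integer parts where they play no role.

\section{Deriving the laws of the iterated logarithm from Theorems \ref{typ}--\ref{zo}}\label{derive}

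We recall some facts about electrical networks \cite[Chapters 2 and 3]{LP}. The function $g_A$ is symmetric. The function $g_A(x,\cdot)$ is the voltage of the unit current from $x$ to $A^c$, and so is $1$-Lipschitz. Also $g_A(y,y)=R_{\rm eff}(y,A^c)\le\dist(y,A^c)$, and $g_A(x,y)/g_A(y,y)$ is the probability that the walk from $x$ hits $y$ before leaving $A$. The next two lemmas are standard and hold on every infinite connected graph of degree at most $\Delta$.

\begin{lemma}\label{trial}
Let $K\subset A$, and suppose that $g_A(x,y)\ge ar$ and $g_A(y,y)\le r/a$ for all $y\in K$. Then each of the following has $\PP_x$-probability at least $c_a$: before leaving $A$ the walk visits at least $c_a|K|$ vertices of $K$; before leaving $A$ it spends at least $c_ar|K|$ steps in $K$.
\end{lemma}
\begin{proof}
The number of visited vertices of $K$ is at most $|K|$ and has mean at least $a^2|K|$. The time spent in $K$ has mean at least $ar|K|$ and second moment at most $2(\Delta r|K|/a)^2$. Apply the Paley--Zygmund inequality.
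\end{proof}

\begin{lemma}\label{hk}
Let $A$ be a finite set and $\Gamma$ a random simple path from $0$ whose endpoint has law $\nu$. For $n\ge2$,
\[
\frac{\PP_0(X_n\in A)^2}{\Delta|A|}\le q_n\le C\sum_x\nu(x)^2+\frac Cn\sum_e\Pr(e\in\Gamma)^2 .
\]
\end{lemma}
\begin{proof}
The lower bound is Cauchy--Schwarz applied to $q_n=\sum_x\PP_0(X_n=x)^2/\deg(x)$. For the upper bound let $z=1-1/n$ and $f(x)=\sum_kz^k\PP_0(X_k=x)/\deg(x)$. Then
\[
f(0)=z\cE(f)+\frac1n\sum_xf(x)^2\deg(x),\qquad
f(0)\le\sum_e\Pr(e\in\Gamma)|\nabla f(e)|+\sum_x\nu(x)f(x).
\]
By Cauchy--Schwarz, $f(0)\le4\sum_e\Pr(e\in\Gamma)^2+2n\sum_x\nu(x)^2$. Since $q_k$ is nonincreasing, $f(0)\ge cnq_n$.
\end{proof}

\subsection{Bounds at all large scales}\label{env}
Fix a cluster satisfying Theorem \ref{typ}. We show that a.s.\ $c\underline Y\le Y\le C\overline Y$ eventually, for each row. The scale $s$ is always a power of two. All scales within one argument have comparable iterated logarithms, and we write $\ell$ for any of them.

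\medskip\noindent\textbf{Upper bounds for the volume and exit times.}
Theorem \ref{typ}(ii) with $W=\{0\}$ gives $|B(0,r)|\le Cr^2\ell$. Hence the mean time to reach distance $r$ from $0$, starting anywhere in $B(0,r)$, is at most $2\Delta r|B(0,r)|\le Cr^3\ell$. The Markov property gives $\PP_0(\tau_r>Ckr^3\ell)\le2^{-k}$. Take $k=3\ell(r)$ and apply Borel--Cantelli along powers of two. Since $\tau_r$ increases, $\tau_r\le Cr^3\ell^2$ eventually.

\medskip\noindent\textbf{The range, and lower bounds for $\tau_r$ and the volume.}
Let $\sigma_1=0$, and let $\sigma_{i+1}$ be the first time the walk is at distance more than $3s$ from all of $X_{\sigma_1},\dots,X_{\sigma_i}$. For a large constant $M$ put $m=\lceil M\ell(s)\rceil$, $T=\sigma_m$ and $r=4ms$. Then $T\le\tau_r$, and $X_{\sigma_1},\dots,X_{\sigma_m}$ form an $s$-net of $W_T$. So $|W_T|\le C\ell s^2$, and at least $m/4$ of these points are slow.

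Whenever $X_{\sigma_i}$ is slow, apply Lemma \ref{trial} to the walk from time $\sigma_i$ until it leaves $B(X_{\sigma_i},s-1)$. These trials take place in disjoint balls and disjoint time intervals. Given the past, each lasts $cs^3$ steps with probability at least $c$, and visits $cs^2$ vertices with probability at least $c$. At least $m/4-1$ trials end before $T$. By the binomial tail bound, there are at least $cm$ successes of each kind, except with probability $Ce^{-cm}$. This is summable over $s$ if $M$ is large. Thus a.s., for all large $s$,
\begin{equation}\label{T}
c\ell s^3\le T\le\tau_r,\qquad c\ell s^2\le|W_T|\le C\ell s^2 .
\end{equation}
As $r\approx\ell s$, we get $\tau_r\ge cr^3/\ell^2$ and $|B(0,r)|\ge cr^2/\ell$. Also $|W_n|\le C\ell s^2$ for $n\le c\ell s^3$, which gives $|W_n|\le Cn^{2/3}\ell^{1/3}$. By monotonicity these bounds hold for all large $r$ and $n$.

Let $V(x)$ be the number of visits to $x$ before $\tau_r$. It is dominated by a geometric variable of mean $2\Delta r$. For a large constant $M'$,
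\[
\EE_0\sum_xV(x)\mathbf 1\{V(x)>M'r\ell\}\le|B(0,r)|\,r(\log s)^{-3}\le Cs^3\ell^4(\log s)^{-3}.
\]
By Markov's inequality and Borel--Cantelli, the sum is eventually at most $s^3$. Therefore $T\le M'r\ell|W_T|+s^3\le C\ell^3s^3$. By \eqref{T}, $|W_n|\ge c\ell s^2$ whenever $n\ge C\ell^3s^3$. That is, $|W_n|\ge cn^{2/3}/\ell$.

\medskip\noindent\textbf{The return probability.}
In Lemma \ref{hk} take a geodesic to a uniform point of $B(0,r)$, with $r=(n\ell)^{1/3}$. This gives
\[
q_n\le C\ell/r^2+Cr/n\le Cn^{-2/3}\ell^{1/3}.
\]
For the lower bound choose $s\approx n^{1/3}$ so large that, by Lemma \ref{trial}, the walk from an $s$-slow vertex $x$ stays in $B(x,s-1)$ for $n$ steps with probability at least $c$. If $0$ is slow, let $W=\{0\}$. Otherwise let $W$ be the component of $0$ among the vertices of $B(0,R)$ that are not slow. By Theorem \ref{typ}(iii), a net of $W$ has fewer than $\ell(s)$ points. Hence $W\subset B(0,10s\ell(s))$, and $|B(W,2s)|\le C\ell s^2$. In particular $W$ does not reach distance $R$, so the walk meets a slow vertex no later than its exit from $W$. It follows that $\PP_0(X_n\in B(W,2s))\ge c$, and Lemma \ref{hk} gives $q_n\ge cn^{-2/3}/\ell$.

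\medskip\noindent\textbf{The lower bound for $\EE_0\tau_r$.}
It suffices to take $r$ a power of two. Let $g=g_{B(0,r-1)}(0,\cdot)$, so that $\sum_xg(x)\le\EE_0\tau_r$. Suppose that
\begin{equation}\label{contra}
\sum_xg(x)\le\eps r^3/\ell .
\end{equation}
We derive a contradiction when $\eps$ is a small constant and $r$ is large.

We have $g\le r$ and $\cE(g\wedge u)\le\cE(g\wedge u,g)\le u$. By the maximum principle, $G_u=\{g>u\}$ is connected and contains $0$ unless it is empty. The current is acyclic, so there is a random path $\Gamma$ from $0$ to distance $r$ along which $g$ decreases, with $\Pr(e\in\Gamma)=|\nabla g(e)|$. In this proof, bridges are those of $B(0,2r\lceil\log r\rceil)$. By Theorem \ref{typ}(i), $\Gamma$ contains at least $\beta r$ of them.

Let $W$ be a level set of $g$ as above, or $B(0,r)$. Let $b(W,u)$ be the expected number of bridges of $\Gamma$ with both ends in $W\cap\{g\le u\}$. Take an $s$-net $N$ of $W$, with $s\le r$, and a skeleton $S$. The last vertex of $\Gamma$ in $W$ can be reached from $0$ using $S$ and $3s$ more edges. Every earlier bridge of $\Gamma$ lies on this route. By Cauchy--Schwarz over the edges of $S$,
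\begin{equation}\label{bW}
b(W,u)\le3s+\sqrt{7s|N|\,u}.
\end{equation}

Put $u_i=2^i\eps r/\ell$. First take $W=B(0,r)$ and $s\in[\beta r/24,\beta r/12]$. The balls of radius $s$ around slow net points are disjoint and have volume at least $\delta s^2$. So $|N|\le\ell+4|B(0,2r)|/(\delta s^2)\le C\ell$, and
\[
b(B(0,r),u_0)\le\beta r/4+C\sqrt\eps\,r .
\]
Next take $u=u_i\le r$, $W=G_u$ and $s\approx(\eps r^3/(\ell^2u))^{1/2}$. Then $c\sqrt\eps\,r/\ell\le s\le Cr/\sqrt\ell$, so Theorem \ref{typ} applies to $W$ at scale $s$. For a slow $x\in N$ there are two cases. If $g>u/2$ throughout $B(x,s)$, this ball contributes at least $\delta s^2u/2$ to \eqref{contra}. Otherwise it contributes at least $u^2/(4s)$ to $\cE(g\wedge u)$. Hence
\[
|N|\le\ell+\frac{C\eps r^3}{\ell s^2u}+\frac{Cs}u\le C\ell ,
\]
because $s/u\le C\sqrt\ell/\eps\le\ell$ for large $r$. Now \eqref{bW} gives
\[
b(G_{u_i},2u_i)\le C2^{-i/2}r/\sqrt\ell+C(\eps r^3u_i)^{1/4}.
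\]
The path crosses each of the $O(\log r)$ levels $u_i$ at most once. Summing over $i$,
\[
\beta r\le\beta r/4+C\eps^{1/4}r+o(r),
\]
with $C$ independent of $\eps$. This is the required contradiction.

\subsection{The bounds are attained}\label{att}
We show that a.s.\ $Y\le C\underline Y$ infinitely often and $Y\ge c\overline Y$ infinitely often. Suppose that $\cR_j$ occurs with $j$ large, and drop the index $j$. Let $H$ be the union of the finite pieces and $\zeta$ the exit time from $H$. Put $V=ms^2$. Put $h=ms$ for the chain and $h=s$ for the bush. Then
\[
|H|\approx V,\qquad B(0,ch)\subset H\subset B(0,Ch).
\]
By Theorem \ref{typ}(i), a piece of scale $s$ has resistance $\approx s$ between $v_a$ and any outgoing edge.

For the chain, let $H'$ consist of $D_*$ and the first $m/2$ pieces. For the bush, let $H'$ be $H$ without the piece of the marked leaf. In both cases $|H'|\ge cV$, and a vertex $w$ with $g_H(w,w)\ge ch$ separates $H'$ from $H^c$. Thus $ch\le g_H(x,y)\le Ch$ for $x,y\in H'$, and $\EE_x\zeta\approx hV$. We claim that for $x\in D_*$:
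\begin{enumerate}
\item[(a)] $\PP_x(\zeta>ckhV)\ge c^k$ for every $k\ge1$;
\item[(b)] $\PP_x(\zeta\le ChV,\ |W_\zeta|\ge cV)\ge c$;
\item[(c)] for the chain, $\PP_x(\zeta\le Cms^3)\ge c^m$.
\end{enumerate}
For (a), apply Lemma \ref{trial} $k$ times with $K=H'$, restarting each time the walk has spent $chV$ more steps in $H'$. For (b), use the same lemma and Markov's inequality. For (c), number the pieces $1,\dots,m$ and let $v_{m+1}$ be the outer end of $e_\infty$. The walk reaches $v_2$ in mean time $O(s^3)$. From $v_i$, $2\le i\le m$, it hits $\{v_{i-1},v_{i+1}\}$ in mean time $O(s^3)$. It hits $v_{i+1}$ first with probability at least $c$, since the two resistances are comparable. So each advance takes at most $Cs^3$ steps with probability at least $c$.

These constants do not depend on $\gamma$. Fix $\gamma$ so small that the three events, with $k=m$ in (a), have probability at least $j^{-1/2}$. Then $m_j\approx\ell(s_j)$. Fix the cluster and one of the three events. For each $j$ such that $\cR_j$ occurs, test that event on the walk restarted at time $\tau_{\rho_j}$. The outcome is known by time $\tau_{\rho_{j+1}}$. By Theorem \ref{rare} and the conditional Borel--Cantelli lemma, a.s.\ infinitely many tests succeed. The time before the restart is harmless, since $\tau_{\rho_j}\le s_j^3$ eventually by \S\ref{env}.

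\medskip\noindent\textbf{The chain.}
Take $r=cms$ with $B(0,r)\subset H$. Then $|B(0,r)|\le Cr^2/m$ and $\EE_0\tau_r\le Cr^3/m$. On the event in (c), $\tau_r\le Cr^3/m^2$. By (a) with $k=1$ and Lemma \ref{hk}, at $n=cm^2s^3$ we have
\[
q_n\ge c/V\ge cn^{-2/3}m^{1/3}.
\]
On the event in (a) with $k=m$, at $n=cm^3s^3$ we have $|W_n|\le|H|\le Cn^{2/3}/m$.

\medskip\noindent\textbf{The bush.}
Take $r=Cs$ with $H\subset B(0,r-1)$. Then $|B(0,r)|\ge cmr^2$ and $\EE_0\tau_r\ge cmr^3$. On the event in (a) with $k=m$, $\tau_r\ge cm^2r^3$. On the event in (b), at $n=Cms^3$ we have $|W_n|\ge cV\ge cn^{2/3}m^{1/3}$.

Finally, choose a uniform leaf and a uniform vertex of its piece, and let $\Gamma$ be a geodesic to that vertex. In the generation $i$ above the leaves, $\Gamma$ uses at most $C4^{-i}s$ edges, and any given edge is used with probability at most $2^i/m$. Therefore
\[
\sum_e\Pr(e\in\Gamma)^2\le\frac sm+C\sum_{i\ge0}\frac{2^{-i}s}m\le\frac{Cs}m,\qquad\sum_x\nu(x)^2\le\frac C{ms^2}.
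\]
At $n=s^3$, Lemma \ref{hk} gives $q_n\le Cn^{-2/3}/m$.

\subsection{The limits are deterministic}
We now know that the ten limits in Theorem \ref{main} are positive and finite. Let $e$ be a pivotal edge with future $(D,v)$. By Theorem \ref{zo}, it remains to express each limit as a function of $(D,v)$. In this subsection, implicit constants may depend on the cluster and on $e$.

Passing from $(\cC,0)$ to $(D,v)$ shifts distances by a constant and removes a finite set. This does not affect the limits for the volume. The voltage of a current from $v$ to a distant sphere is unchanged on $D$ and constant on the removed set. So the mean exit time changes by $O(r)$, apart from the shift in $r$.

The IIC has infinitely many pivotal edges, so the walk is recurrent, and it is null recurrent since the graph is infinite. It therefore spends $o(n)$ of its first $n$ steps outside $D$. Deleting the excursions across $e$ leaves a simple random walk on $D$, with the same limits for $\tau_r$ and $|W_n|$. These limits are invariant under finite permutations of the excursions from $v$. By the Hewitt--Savage law they are a.s.\ functions of $(D,v)$.

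For the return probability, let $D^+$ be $D$ with the edge $e$ attached. The following lemma completes the proof of Theorem \ref{main}.

\begin{lemma}
Let $q_n'$ be the analogue of $q_n$ for $(D^+,v)$. Then a.s.\ $q_n-q_n'=O(n^{-0.8})$.
\end{lemma}
\begin{proof}
Lemma \ref{hk} and the volume lower bound show that return probabilities to a fixed vertex are $O(n^{-0.6})$ in both graphs.

\emph{Moving the root.} Let $P$ be the transition operator on $L^2(\deg)$ and $\delta_x=\mathbf 1_x/\deg(x)$, so that $q_n=\|P^n\delta_0\|^2$. For neighbors $x,y$ we have
\[
\langle f,\delta_x\mp\delta_y\rangle^2\le\langle f,(I\mp P)f\rangle .
\]
So the integral of $(1\mp\lambda)^{-1}$ against the spectral measure of $\delta_x\mp\delta_y$ is at most $1$. Let $\Pi_+,\Pi_-$ be the spectral projections onto $[0,1]$ and $[-1,0)$. Then
\[
\|P^n\Pi_\pm(\delta_x\mp\delta_y)\|^2\le\sup_{0\le\lambda\le1}(1-\lambda)\lambda^{2n}\le1/n .
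\]
Hence $\|P^n\delta_x\|$ and $\|P^n\delta_y\|$ differ by at most $2n^{-1/2}$. Moving the root from $0$ to $v$ thus changes $q_n$ by $O(n^{-0.8})$.

\emph{Changing the graph.} Let $u_n,u_n'$ be the $n$-step return probabilities to $v$ in $\cC$ and $D^+$. Let $\psi$ be the difference of the two laws of the first return time. Only excursions across $e$ contribute to $\psi$, so it decays exponentially and has sum zero. Thus $\psi=\nabla\xi$ with $\xi$ decaying exponentially, where $\nabla a_n=a_n-a_{n-1}$ and $a_{-1}=0$. The renewal equation gives
\[
u-u'=\psi*u*u'=\xi*\nabla(u*u').
\]
It suffices to show that $\nabla(u*u')_n=O(1/n)$.

Write $u_n=\int\lambda^n\,d\mu=u_n^++u_n^-$, splitting according to the sign of $\lambda$, and similarly for $u'$. The sequence $u^+$ is nonincreasing, convex and $O(n^{-0.6})$. So $\nabla u_n^+=O(n^{-1.6})$. Splitting the convolution at $n/2$ gives $\nabla(u^+*u'^+)_n=O(n^{-1.2})$. On the nearest-neighbor lattice we run the whole argument on even times. There is then no negative part, and we are done.

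On a spread-out lattice, $D$ contains a triangle, as we check below. A closed walk of odd length from $v$ gives $f(v)^2\le C\langle f,(I+P)f\rangle$, so $\int(1+\lambda)^{-1}d\mu<\infty$. Hence $|u_n^-|$ is summable and, being nonincreasing, is $O(1/n)$. The same holds for $u'^-$. Each of the remaining terms $\nabla u^+*u'^-$, $u^-*\nabla u'^+$ and $\nabla u^-*u'^-$ is a convolution of two absolutely summable $O(1/n)$ sequences, and is therefore $O(1/n)$.

\emph{Triangles.} Under $\bP$, reveal the edges touching $\Lambda_k$, for $k$ increasing from $n$ to $2n$ in steps of $L_*+1$. At each step choose, if possible, a vertex outside $\Lambda_k$ already connected to $0$. It lies on a lattice triangle in $\Lambda_{k+L_*+1}\setminus\Lambda_k$, which is open with conditional probability $p_c^3$. So the event that $B(0,Cn^d)$ leaves $\Lambda_{2n}$ but has no triangle outside $\Lambda_n$ has probability $O(e^{-cn})$. By \eqref{transfer}, the IIC a.s.\ has infinitely many triangles.
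\end{proof}

\section{The geometry of the incipient infinite cluster}\label{proofs}

Cutting and gluing both rest on one identity. Let $H\ni0$ be a finite connected subgraph of the lattice. Suppose that $k$ of its bridges divide it into pieces $D_0\ni0,D_1,\dots,D_k$, each listed after the piece from which it is entered. Let $v_i$ be the vertex at which $D_i$ is entered, with $v_0=0$. At any parameter $p\in(0,1)$,
\begin{equation}\label{id}
\bP_p(\cC=H)=\Big(\frac p{1-p}\Big)^k\prod_{i=0}^k\bP_p\big(\text{the cluster of $v_i$ off $D_0\cup\dots\cup D_{i-1}$ is $D_i$}\big).
\end{equation}
Indeed, the product specifies each edge touching $H$ exactly once, and it treats the $k$ bridges as closed.

\subsection{Bridges}
Let $s$ be a large power of two and $R=s\lceil\log s\rceil$. Let $\mathcal B$ be the event that any $x,y\in B(0,2R)$ with $\dist(x,y)\ge s^{0.95}$ are separated by at least $\beta\dist(x,y)$ bridges of $\cC$.

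\begin{lemma}\label{bridges}
For some $\beta>0$ we have $\bP(\mathcal B^c)\le Cs^{-1.1}$.
\end{lemma}
\begin{proof}
Put $b=s^{0.9}$ and $\rho=b^{0.45}$. We first exclude long cycles. Suppose that $0$ lies on an open cycle of length at least $b$.

If $b/2$ of its vertices lie in $\Lambda_\rho$, there are at least $\binom{b/2}{30}$ sequences of $30$ points of $\Lambda_\rho$ joined consecutively, starting from $0$, by disjoint open paths. By BK and \eqref{tpt}, the expected number of such sequences is at most $(C\rho^2)^{30}$. So this case has probability at most $Cb^{-3}$. Otherwise $b/2$ vertices outside $\Lambda_\rho$ are each joined to $0$ by two disjoint paths. This has probability at most
\[
\frac2b\sum_{y\notin\Lambda_\rho}\phi(y)^2\le\frac{C\rho^{4-d}}b\le Cb^{-2.35}.
\]
A shortest path from $0$ to a cycle shares no edge with it. So, by BK and \eqref{ball}, the probability that a cycle of length at least $b$ meets $B(0,4R)$ is at most $CRb^{-2.35}\le Cs^{-1.1}$.

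Suppose that there is no such cycle, but that $x,y$ violate $\mathcal B$. A geodesic from $x$ to $y$ passes through a sequence of bridges and $2$-connected blocks. In each block choose a cycle through the points of entry and exit. These cycles and bridges form a \emph{necklace} starting at $x$. It has some number $n\ge s^{0.95}$ of edges, at most $\beta n$ of them are bridges, and its cycles are shorter than $b$.

Given such a necklace, thin with $\eps=\beta/b$, where $\beta\le1/4$. A cycle of length $l$ has both arcs broken with probability at most $\eps^2l^2$. So the ends of the necklace stay connected within it with probability at least
\[
\exp(-2\eps\beta n-2\eps^2bn)=e^{-4\beta\eps n}.
\]
The cycles that lose an edge have expected total length at most $\eps bn\le n/4$. Hence their total length is at most $n/2$ with probability at least $1/2$. Both events are increasing. When both occur, taking the longer arc of each intact cycle gives a simple open path from $x$ of length at least $n/4$.

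On the other hand, counting sequences of $k$ points along a path, BK and \eqref{sub} give
\[
\bP^\eps(\text{a simple open path of length $l$ starts at $x$})\le\min_{0\le k\le l}\binom lk^{-1}(C/\eps)^k\le e^{1-c_0\eps l}.
\]
Take $\beta\le c_0/32$. By Harris' inequality, a necklace as above, with given $x$ and $n$, exists with probability at most $Ce^{-c_0\eps n/8}$. The sum over $n\ge s^{0.95}$ and the $O(R^d)$ possible $x$ decays faster than any power of $s$.
\end{proof}

\subsection{Slow vertices}
Throughout this subsection we thin with $\eps=1/s$. Any $ks$ given open edges all survive with probability at least $4^{-k}$.

A set of $k\ge1$ bridges of $\cC$ divides it into $k+1$ pieces, which form a rooted tree. Call the set \emph{admissible} if each piece without children has radius at least $s/16$, seen from its point of entry. Call a piece \emph{small} if it has at most $\delta s^2$ vertices. Let $Z_{k,j}$ be the number of admissible sets of $k$ bridges with at least $j$ small pieces.

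\begin{lemma}\label{cuts}
For $0<\delta\le1$ we have $\bE^{1/s}Z_{k,j}\le C^k\delta^{j/2}s^{k-1}$, with $C$ independent of $\delta$.
\end{lemma}
\begin{proof}
Order the children of each piece using a fixed order on the lattice edges. There are at most $4^k$ ordered trees with $k$ edges, and at most $2^{k+1}$ ways to designate $j$ small pieces. Fix these choices. Sum \eqref{id} over each piece and its outgoing edges, starting from the last piece.

By \eqref{tails}, a piece without children contributes at most $C/s$, or $C\delta/s$ if it is small. By \eqref{sub}, a piece with $i\ge1$ children contributes at most
\[
\bE^{1/s}\binom{\Delta|\cC|}i\le C^is^{2i-1}.
\]
If it is small, it contributes at most $\Delta^is^{2i-2}\,\bE[|\cC|\wedge\delta s^2]\le C^i\sqrt\delta\,s^{2i-1}$. These bounds are uniform in the earlier pieces. The exponents $2i-1$, including those with $i=0$, add up to $2k-(k+1)=k-1$.
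\end{proof}

\begin{proof}[Proof of Theorem \ref{typ}]
The assertions at scale $s$ are determined by $B(0,3R)$. By \eqref{transfer} and Borel--Cantelli, it suffices to show that they fail with $\bP$-probability at most $Cs^{-1}(\log s)^{-5}$. By Lemma \ref{bridges} we may work on $\mathcal B$, which implies (i). For each integer $m\ge\ell(s)$ we exclude three events, each of probability at most $Ce^{-5m}/s$. The sum over $m$ is then as required. Let $M$ be a large integer constant.

\medskip\noindent\emph{Step 1: volume.}
Suppose that some open tree $S\ni0$ with at most $7sm$ edges has $|B(S,5s)|\ge Mms^2$. It survives thinning with probability at least $4^{-7m}$. Given this, each vertex of $B(S,5s)$ stays connected to $0$ with probability at least $4^{-5}$. So a fraction $4^{-6}$ of them do so, with probability at least $4^{-6}$. But \eqref{sub} gives
\[
\bP^{1/s}(|\cC|\ge\lambda s^2)\le Ce^{-c\lambda}/s\qquad(\lambda\ge1).
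\]
Hence such a tree exists with probability at most $C4^{7m}e^{-cMm}/s\le Ce^{-5m}/s$. Since $B(W,2s)\subset B(S,5s)$ for a skeleton $S$, this proves (ii).

\medskip\noindent\emph{Step 2: few exits.}
Let $N$ be a net as in the theorem with $|N|=m$, and $S$ a skeleton. For $x\in N$, let $Y(x)$ be a maximal set of vertices at distance $s$ from $x$ and at distance more than $s/4$ from each other. It is nonempty, since $m\ge2$. For each $y\in Y(x)$ fix a geodesic from $x$ to $y$, called a \emph{spoke}. Its first, second and third \emph{zones} are the parts whose distance from $x$ lies in
\[
[s/4,\,s/2],\qquad[s/2,\,3s/4],\qquad[7s/8,\,15s/16].
\]
On $\mathcal B$, at least a fraction $\beta$ of the edges in each zone are bridges. Spokes from different $x$ are disjoint, and so are the third zones of any two spokes.

Choose some bridges from zones, and suppose that $S$ and their spokes survive thinning. Then the chosen set is admissible in the thinned cluster. Indeed, each chosen bridge has one end of its spoke beyond it, at distance at least $s/16$. If the piece entered through this bridge has no children, it contains that end.

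Suppose that $\sum_{x\in N}|Y(x)|\ge Mm$. Choose $m$ spokes, and a bridge in the third zone of each. Given the critical configuration, the mean of $Z_{m,0}$ after thinning is at least
\[
\binom{Mm}m(\beta s/16)^m4^{-8m}\ge(cMs)^m .
\]
By Lemma \ref{cuts}, such a net exists with probability at most $(C/M)^m/s\le e^{-5m}/s$. We now fix $M$. Outside this event, at least $m/2$ points of $N$ have $|Y(x)|\le2M$.

\medskip\noindent\emph{Step 3: few small pieces.}
Let $K(x)$ be the component of $x$ after removing all bridges in the second zones of its spokes. A vertex $z$ at distance $s$ from $x$ is within $s/4$ of some $y\in Y(x)$. Every second-zone bridge of the spoke to $y$ then separates $x$ from $z$. In particular, $K(x)\subset B(x,s-1)$.

Suppose that $j=\lceil m/4\rceil$ points of $N$ have both $|Y(x)|\le2M$ and $|K(x)|\le\delta s^2$. Let $k\le2Mm$ be the total number of their spokes. Choose a first-zone bridge from each of these spokes, all distinct. A point with $i\le2M$ spokes gives at least $(\beta s/4-2M)^i/i!$ different sets of bridges.

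After these cuts, the piece containing $x$ lies in $K(x)$: to reach the second zone of a spoke, a path must cross the chosen bridge in its first zone. So there are at least $j$ small pieces. The skeleton and the spokes survive with probability at least $4^{-(7+2M)m}$. Thus the conditional mean of $Z_{k,j}$ is at least $c^ms^k$, with $c$ independent of $\delta$. By Lemma \ref{cuts} and a sum over $k$, such a net exists with probability at most $C^m\delta^{m/8}/s$. This is at most $e^{-5m}/s$ if $\delta$ is small.

\medskip\noindent\emph{Step 4: conclusion.}
Outside these events, at least $m/4$ points $x\in N$ have $|Y(x)|\le2M$ and $|K(x)|>\delta s^2$. We show that they are slow.

Let $f(z)$ count the second-zone bridges, on spokes from $x$, that separate $x$ from $z$. Then $f=0$ on $K(x)$, $f\ge\beta s/4$ at distance $s$ from $x$, and $\cE(f)\le2Ms$. Writing $g=g_{B(x,s-1)}$, the Dirichlet principle gives
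\[
g(z,z)\ge\eta s\quad\text{for }z\in K(x),\qquad\eta=\beta^2/(32M).
\]
Since $g$ is $1$-Lipschitz, a walk started within $\eta s/2$ of such a $z$ hits it before leaving the ball with probability at least $1/2$. A geodesic from $x$ to $z\in K(x)$ stays in $K(x)$. Dividing it into at most $3/\eta$ such steps gives $g(x,z)\ge2^{-3/\eta}\eta s$. As $\eta$ does not depend on $\delta$, we may take $\delta\le2^{-3/\eta}\eta$. This proves (iii).
\end{proof}

\subsection{Chains and bushes}
Theorem \ref{rare} is a consequence of the following estimate.

\begin{lemma}\label{insert}
There are $\kappa,C>0$ such that the following holds for either plan, all $\gamma\le1$, all $\eps>0$ and all $j$ large enough in terms of $\gamma$ and $\eps$. If $E$ is determined by $B(0,\rho_j)$ and $\bQ(E)\ge\eps$, then $\bQ(E\cap\cR_j)\ge c_\eps e^{-Cm_j}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{rare}]
Suppose that the sum is at most $M$ with probability $\eps>0$. For large $j$, the event $E_j=\{\sum_{i<j}i^{-1/2}\mathbf 1_{\cR_i}\le M\}$ is determined by $B(0,\rho_j)$, and $\bQ(E_j)\ge\eps$. Always $\sum_jj^{-1/2}\mathbf 1_{E_j\cap\cR_j}\le M+1$. But by Lemma \ref{insert} this sum has infinite mean if $C\gamma\le1/2$.
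\end{proof}

To prove Lemma \ref{insert} we need places where a new cluster can be attached. For finite $A$ put $U_A(w)=\sum_{z\in A}\phi(z-w)$. Note that $U_A(w)<1$ forces $w\notin A$. Write $w\lrr y$ for $\dist(w,y)\le r$. By BK,
\begin{equation}\label{avoid}
\bP(w\lrr y\off A)\ge\bP(w\lrr y)-\sum_{z\in A}\phi(z-w)\bP(z\lrr y),
\end{equation}
and the same holds without the restriction on length.

Fix a small constant $\theta\in(0,1/2)$. A lattice edge $(u,v)$ with $u\in A$ and $v\notin A$ is an \emph{$L$-port} of $A$ if a lattice path of length at most $L$, avoiding $A$, joins $v$ to some $w$ with $U_A(w)\le\theta$. If $\theta$ is small enough, then \eqref{avoid}, \eqref{tpt}, \eqref{ball} and Harris' inequality give
\begin{equation}\label{port}
\sum_y\bP(v\lrr y\off A)\ge c_Lr,\qquad\bP(v\lr x\off A)\ge c_L\phi(x)
\end{equation}
for $r\ge2L$ and all sufficiently distant $x$.

By \eqref{tpt}, the threefold convolution satisfies $\phi^{*3}(x)\le C(1+|x|)^{6-d}$. Hence
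\begin{equation}\label{rearr}
\sum_{w\in A}\phi^{*3}(w-v)\le C|A|^{6/7}\quad\text{for all $A$ and $v$}.
\end{equation}
Let $\ee$ be the first coordinate vector, and fix $L_0$ with $\phi^{*3}(L_0\ee)\le\theta/4$. Call $z\in D$ \emph{exposed} in $D$ if, for some $1\le i\le L_0$, the points $z+\ee,\dots,z+i\ee$ lie outside $D$ and $U_D(z+i\ee)\le\theta/2$.

\begin{lemma}\label{step}
For each $L$ there is $\kappa_L>0$ with the following property. Let $(u,v)$ be an $L$-port of $A$, let $D$ be the cluster of $v$ off $A$, and let $s\ge1/\kappa_L$. With probability at least $\kappa_L/s$, all of the following hold:
\begin{enumerate}
\item[(i)] $|D|\le s^2/\kappa_L$ and $\rad D\le s/\kappa_L$;
\item[(ii)] $\sum_{z\in D}U_A(z)\le|A|^{6/7}/\kappa_L$;
\item[(iii)] at least $\kappa_Ls^2$ exposed vertices are at distance at least $\kappa_Ls$ from $v$ in $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be the ball of radius $s$ around $v$ in $D$. If $y\in B$ and $z\in D$, consider the point where a path from $z$ first meets a geodesic from $v$ to $y$. Summing over this point, BK gives
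\begin{align}
\bE\sum_{y\in B}U_D(y+w)&\le\phi^{*3}(w)\,\bE|B|\qquad(w\in\Z^d),\label{self}\\
\bE\Big[|B|\sum_{z\in D}U_A(z)\Big]&\le Cs\sum_{w\in A}\phi^{*3}(w-v)\le Cs|A|^{6/7}.\label{mutual}
\end{align}
In \eqref{self} we keep the length and avoidance conditions on the path from $v$. In \eqref{mutual} we keep the length condition on the path to $y$, and use \eqref{rearr}.

Let $Z$ count the $y\in B$ with $U_D(y+L_0\ee)\le\theta/2$. By \eqref{self} and \eqref{port}, $\bE Z\ge\bE|B|/2\ge c_Ls$. Also $\bE Z^2\le Cs^3$, and
\[
\bE[Z;Z<as^2]\le\bE[|\cC|\wedge as^2]\le C\sqrt a\,s.
\]
By Cauchy--Schwarz, $\bP(Z\ge as^2)\ge a/s$ for some $a=a_L>0$. For each $y$ counted by $Z$, the last point of $D$ on the segment from $y$ to $y+L_0\ee$ is exposed. This gives at least $Z/L_0$ exposed vertices.

From the event $\{Z\ge as^2\}$ remove the configurations in which (i) fails, (ii) fails, or more than $as^2/(2L_0)$ vertices lie within $\kappa_Ls$ of $v$. By \eqref{tails}, \eqref{mutual} and \eqref{ball}, these have total probability at most $C(\sqrt{\kappa_L}+\kappa_L/a)/s$. Taking $\kappa_L$ small proves the lemma.
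\end{proof}

\begin{proof}[Proof of Lemma \ref{insert}]
Let $\kappa=\kappa_{L_0}$. Write $s,m,\rho$ for $s_j,m_j,\rho_j$, and put $t=\lfloor s/j\rfloor$. Then $j\rho^2=o(t^2)$, and every scale of the plan is at least $s/m^2\ge t$. We build the finite pieces one at a time. The piece $D_*$ will have two parts, $D_0$ and $D_1$. The second part keeps the later constants independent of $\eps$.

\medskip\noindent\emph{Step 1: the first piece.}
By \eqref{iicvol}, for small $a=a_\eps$ the event
\[
E'=E\cap\{|B(0,\rho+1)|\le t^2/j\}\cap\{|B(0,t)|\ge at^2\}
\]
has $\bQ(E')\ge\eps/2$. So $\bP(E')\ge c\eps^2/t$ by \eqref{transfer}. Remove the configurations in which $|\cC|>Lt^2$, or $\rad\cC>Lt$, or more than $at^2/2$ points $y\in B(0,t)$ have $U_{\cC}(y+L\ee)>\theta$. By \eqref{tails}, and \eqref{self} with $A=\emptyset$, this removes at most half the probability of $E'$ if $L=L_\eps$ is large.

Let $D_0$ be any remaining value of $\cC$. Each $y\in B(0,t)$ with $U_{D_0}(y+L\ee)\le\theta$ gives an $L$-port $(u,u+\ee)$, where $u$ is the last point of $D_0$ on the segment from $y$ to $y+L\ee$. Thus $D_0$ has at least $at^2/(2L)-t^2/j\ge c_\eps t^2$ such ports with $u\notin B(0,\rho+1)$. Attaching a graph at one of them does not change $B(0,\rho)$, and so preserves $E$.

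\medskip\noindent\emph{Step 2: the other pieces.}
At one of these ports attach a piece $D_1$ satisfying (i)--(iii) of Lemma \ref{step} at scale $t$. Then go through $\mathsf T$ in a fixed order, parents first. Attach $D_a$, satisfying (i)--(iii) at scale $s_a$ with constant $\kappa$, at an $L_0$-port $(z,z+\ee)$ of the union of all earlier pieces. Here $z$ must be one of the vertices provided by (iii) in the parent piece, which is $D_1$ if $a$ is the root. Finally choose a port $e_\infty$ in the same way, from the piece of the marked leaf.

We check that many ports are always available. Let $A$ be the union of the pieces built so far, and $D\ne D_0$ one of them. Adding up (ii) over the pieces and using the symmetry of $\phi$,
\[
\sum_{z\in D}U_{A\setminus D}(z)\le C_\eps m(ms^2)^{6/7}=o(t^2).
\]
By \eqref{tpt}, $U_{A\setminus D}(z+i\ee)\le CU_{A\setminus D}(z)$ for $1\le i\le L_0$. So, for all but $o(t^2)$ vertices $z\in D$, these values are at most $\theta/2$. In particular the points $z+i\ee$ are then outside $A\setminus D$. If such a $z$ is exposed in $D$, then $(z,z+\ee)$ is an $L_0$-port of $A$. Hence at least half of the vertices in (iii) can be used.

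Call a complete sequence of choices a \emph{construction}. It produces a finite graph $H$ and a port $e_\infty$ of $H$. Let $i_a$ be the number of edges leaving $D_a$ toward its children or toward infinity. There are at most $2m+1$ pieces. By \eqref{id} and Lemma \ref{step},
\begin{equation}\label{weight}
\sum_{\text{constructions}}\bP(\cC=H)\ge c_\eps t^2\,c^m\prod_{a\in\mathsf T}s_a^{2i_a-1}.
\end{equation}
Let $\mathcal H$ be the cylinder event that $e_\infty=(u,v)$ is open and that the cluster of $0$ without this edge is $H$. For $x\notin H$,
\[
\bP(\mathcal H,\,0\lr x)=\frac{p_c}{1-p_c}\,\bP(\cC=H)\,\bP(v\lr x\off H).
\]
So $\bQ(\mathcal H)\ge c\bP(\cC=H)$ by \eqref{port}. The piece $D_*$ formed by $D_0$ and $D_1$ has radius at most $C_\eps t\le s/m$ and volume at most $C_\eps t^2\le s^2$. Thus, under $\bQ$, the event $\mathcal H$ implies $E\cap\cR_j$.

\medskip\noindent\emph{Step 3: multiplicity.}
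Fix a configuration in which $\cC$ is infinite. We count the constructions whose event $\mathcal H$ occurs. Each is determined by its attaching edges.

There is at most one pivotal edge at each distance from $0$. So there are at most $C_\eps t$ choices for the edge entering $D_1$, at most $C_\eps t$ for the edge entering the root piece, and at most $Cms$ for $e_\infty$. The last choice determines $H$.

Now suppose that $e_a$ is known and that $b$ is a child of $a$. In both plans, the sum of the squared scales in the subtree of $b$ is at least a third of that in the subtree of $a$. So $e_b$ is a bridge of $H$ that cuts off at least a fraction $\kappa^2/3$ of the vertices beyond $e_a$. Bridges beyond $e_a$ at the same distance from $v_a$ cut off disjoint sets. There are therefore at most $3/\kappa^2$ candidates at each distance, and at most $Cs_a$ in all.

Altogether the multiplicity is at most $C_\eps t^2C^m\prod_as_a^{i_a}$. With \eqref{weight}, this gives
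\[
\bQ(E\cap\cR_j)\ge c_\eps c^m\prod_{a\in\mathsf T}s_a^{i_a-1}.
\]
For the chain every $i_a$ equals $1$. For the bush, $i_a=2$ at the $m-1$ internal vertices and $i_a=0$ at the $m-1$ unmarked leaves. So the product equals
\[
\prod_{a\text{ internal}}\frac{s_a}s\ge4^{-m\sum_{i\ge1}i2^{-i}}=4^{-2m}.\qedhere
\]
\end{proof}

\subsection{The zero--one law}
\begin{proof}[Proof of Theorem \ref{zo}]
The pivotal edges are linearly ordered, and their futures decrease to the empty set. Let $e_n=(u_n,v_n)$ be the last pivotal edge whose future meets $\Lambda_n$, and let $D_n$ be this future. For $k\le n$, let $J_{k,n}$ be the event that $e_n$ exists and $D_n\cup\{u_n\}$ misses $\Lambda_k$. For each $k$, $\bQ(J_{k,n})\to1$ as $n\to\infty$.

Make the same definitions under $\bP^{(x)}=\bP(\,\cdot\mid0\lr x)$, using the bridges that separate $0$ from $x$. Whether such a bridge is $e_n$ can be read from its future. Consequently, given $(e_n,D_n)$, the edges not touching $D_n$ have the law $\bP(\,\cdot\mid0\lr u_n\off D_n)$. Let $F$ be a cylinder event, let $k$ be so large that $F$ depends only on edges in $\Lambda_k$, and let $\eps_k$ be the supremum in \eqref{robust}. For any function $\Phi$ of $(e_n,D_n)$ with values in $[0,1]$,
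\begin{equation}\label{mix}
\big|\bE^{(x)}\big[(\mathbf 1_F-\bQ(F))\,\Phi\,\mathbf 1_{J_{k,n}}\big]\big|\le\eps_k .
\end{equation}

To pass to $\bQ$, we first localize, by an argument like that of \cite[Lemma 1]{CCHS2}. Suppose that $0\lr x$ and that some $z\in\cC\cap\Lambda_n$ has $\dist(0,z)>r$. In a minimal open tree joining $0,z,x$, the branch to $0$ or the branch to $z$ has length at least $r/2$. The other two branches join $\Lambda_n$ to $x$. So BK, \eqref{tpt} and \eqref{tails} give
\[
\limsup_{x\to\infty}\bP^{(x)}\big(\cC\cap\Lambda_n\not\subset B(0,r)\big)\le C|\Lambda_n|r^{-1/2}.
\]
The $\bQ$-probability of this event also tends to $0$ as $r\to\infty$. Next consider the event that some bridge of $\cC$ leaves $0$ in a component that lies inside $B(0,r-1)$ and contains $B(0,r)\cap\Lambda_n$. This is a cylinder event whose $\bQ$-probability tends to $1$. When it occurs and $\cC\cap\Lambda_n\subset B(0,r)$, the edge $e_n$, the event $J_{k,n}$, and any fixed ball around $v_n$ in $D_n$ are read from a finite ball around $0$. The rule is the same under $\bQ$ and under $\bP^{(x)}$ for distant $x$.

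Letting $x\to\infty$ and then $r\to\infty$ proves \eqref{mix} under $\bQ$ for all $\Phi$ depending on $e_n$ and a finite ball of $D_n$. By approximation it holds for all measurable $\Phi$. Take $\Phi=\mathbf 1\{f(D_n,v_n)\le z\}$, which equals $\mathbf 1\{Z\le z\}$ on $J_{k,n}$. Letting $n\to\infty$ and then $k\to\infty$ shows that $\{Z\le z\}$ is independent of every cylinder event. Its probability is therefore $0$ or $1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} M. Aizenman and C. M. Newman, Tree graph inequalities and critical behavior in percolation models, \emph{J. Stat. Phys.} 36 (1984).
\bibitem{AO} S. Alexander and R. Orbach, Density of states on fractals: ``fractons'', \emph{J. Physique Lett.} 43 (1982).
\bibitem{BCK} M. T. Barlow, D. A. Croydon and T. Kumagai, Quenched and averaged tails of the heat kernel of the two-dimensional uniform spanning tree, arXiv:2104.03462.
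\bibitem{BJKS} M. T. Barlow, A. A. J\'arai, T. Kumagai and G. Slade, Random walk on the incipient infinite cluster for oriented percolation in high dimensions, \emph{Comm. Math. Phys.} 278 (2008).
\bibitem{BK} M. T. Barlow and T. Kumagai, Random walk on the incipient infinite cluster on trees, \emph{Illinois J. Math.} 50 (2006).
\bibitem{BA} D. J. Barsky and M. Aizenman, Percolation critical exponents under the triangle condition, \emph{Ann. Probab.} 19 (1991).
\bibitem{BH} A. Blanc-Renaudie and T. Hutchcroft, Super-Brownian limits and the $k$-point function for high-dimensional percolation, arXiv:2607.22387.
\bibitem{CCF} M. Cabezas, D. A. Croydon and A. Fribergh, Scaling limits of random walks on critical percolation clusters, arXiv:2612.14042.
\bibitem{CCHS1} S. Chatterjee, P. Chinmay, J. Hanson and P. Sosoe, Robust construction of the incipient infinite cluster in high dimensional critical percolation, arXiv:2502.10882.
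\bibitem{CCHS2} S. Chatterjee, P. Chinmay, J. Hanson and P. Sosoe, Limiting distribution of the chemical distance in high dimensional critical percolation, arXiv:2509.06236.
\bibitem{Cr} D. A. Croydon, Volume growth and heat kernel estimates for the continuum random tree, \emph{Probab. Theory Related Fields} 140 (2008).
\bibitem{Du} T. Duquesne, The exact packing measure of L\'evy trees, \emph{Stochastic Process. Appl.} 122 (2012).
\bibitem{DL} T. Duquesne and J.-F. Le Gall, The Hausdorff measure of stable trees, \emph{ALEA} 1 (2006).
\bibitem{FHK} Z. Fan, L.-J. Huang and T. Kumagai, Fluctuations of heat kernels and exit times on random graphs and application to the critical long-range percolation, arXiv:2611.09427.
\bibitem{FH} R. Fitzner and R. van der Hofstad, Mean-field behavior for nearest-neighbor percolation in $d>10$, \emph{Electron. J. Probab.} 22 (2017).
\bibitem{Ha} T. Hara, Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals, \emph{Ann. Probab.} 36 (2008).
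\bibitem{HHS} T. Hara, R. van der Hofstad and G. Slade, Critical two-point functions and the lace expansion for spread-out high-dimensional percolation and related models, \emph{Ann. Probab.} 31 (2003).
\bibitem{HJ} R. van der Hofstad and A. A. J\'arai, The incipient infinite cluster for high-dimensional unoriented percolation, \emph{J. Stat. Phys.} 114 (2004).
\bibitem{Hu} T. Hutchcroft, Slightly supercritical percolation on nonamenable graphs I: The distribution of finite clusters, arXiv:2002.02916.
\bibitem{KN} G. Kozma and A. Nachmias, The Alexander--Orbach conjecture holds in high dimensions, \emph{Invent. Math.} 178 (2009); arXiv:0806.1442.
\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.
\bibitem{Sa} A. Sapozhnikov, Upper bound on the expected size of the intrinsic ball, \emph{Electron. Commun. Probab.} 15 (2010).
\bibitem{SW} D. Shiraishi and S. Watanabe, Volume and heat kernel fluctuations for the three-dimensional uniform spanning tree, arXiv:2211.15031.
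\end{thebibliography}

\end{document}
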